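\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\de}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Vanishing Viscosity with Fading Memory]{A Short Proof of the
Vanishing Viscosity Limit for a Conservation Law with Fading Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the theorem of Chen and Christoforou that
the viscous approximations of a scalar conservation law with fading memory
converge to an entropy solution in $BV$. After the substitution
$x\mapsto x+\sqrt{\nu}\,z$, the approximations for all viscosities $\nu$
solve the same equation and differ only in their initial data. One linear
estimate then gives all the uniform bounds and shows that the approximations
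form a Cauchy family, with rate $\sqrt\nu$. No compactness argument,
uniqueness theorem for entropy solutions, doubling of variables, or nonlinear
semigroup theory is needed. Uniqueness, stability, and the relaxation limit
are derived afterwards.
\end{abstract}
\maketitle

\section{Introduction and Main Theorems}

This note concerns the Cauchy problem
\begin{equation}\label{law}
u_t+f(u)_x+k*f(u)_x=0,\qquad u(0,x)=u_0(x),\qquad x\in\R,
\end{equation}
where $f:\R\to\R$ is smooth, $k\in C^1(\R_+)$ with $\R_+:=[0,\infty)$, and
$(k*w)(t):=\int_0^tk(t-\tau)w(\tau)\,d\tau$. It is a scalar model for
viscoelastic materials, whose response depends on their past. The memory
damps the solution, but it does not prevent large data from forming shocks;
see \cite{MN,RHN}.

Chen--Christoforou \cite{CC} constructed solutions of \eqref{law} as limits of
solutions of
\begin{equation}\label{visc}
u^\nu_t+f(u^\nu)_x+k*f(u^\nu)_x=\nu\,(u^\nu+k*u^\nu)_{xx},
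\qquad u^\nu(0,x)=u_0^\nu(x).
\end{equation}
Here, with $\varrho$ the standard mollifier supported in $[-1,1]$,
\begin{equation}\label{data}
u_0^\nu(x):=\frac1\nu\int_{|\xi|\le1/\nu}
\varrho\Big(\frac{x-\xi}{\nu}\Big)u_0(\xi)\,d\xi .
\end{equation}
Their hypothesis concerns the resolvent kernel $r\in C^1(\R_+)$, defined by
$r+k*r=-k$:
\begin{equation}\label{H}
r\ge0,\qquad r'\le0,\qquad L:=1+\|r\|_{L^1(\R_+)}<\infty .
\end{equation}

Following MacCamy \cite{MC}, as in \cite{D,CC}, we use $r$ to remove the
memory from the flux. Set
\[
\cR w:=(r*w)_t=r(0)w+r'*w .
\]
The maps $w\mapsto w+k*w$ and $w\mapsto w+r*w$ are inverse to each other, and
$r*w_t=\cR w-r(t)w(0)$. Hence \eqref{visc} is equivalent to
\begin{equation}\label{res}
u^\nu_t+f(u^\nu)_x+\cR u^\nu=\nu u^\nu_{xx}+r(t)u_0^\nu,
\qquad u^\nu(0,x)=u_0^\nu(x).
\end{equation}
Integrating once in $t$ shows that the equivalence also holds for
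distributional solutions.

All solutions are understood to be bounded on each strip $[0,T]\times\R$.
As in \cite{CC}, we call $u$ an \emph{entropy solution} of \eqref{law} if
\begin{equation}\label{ent}
\iint_{\R_+\times\R}\Big(\eta(u)\varphi_t+q(u)\varphi_x
+\eta'(u)\big(r(t)u_0-\cR u\big)\varphi\Big)dx\,dt
+\int_\R\eta(u_0)\varphi(0,x)\,dx\ge0
\end{equation}
for all nonnegative $\varphi\in C^1_c(\R_+\times\R)$ and all convex $\eta$,
with $q'=\eta'f'$. At a corner of $\eta$, we read $\eta'$ as the mean of the
one-sided derivatives. By mollification, it suffices to verify \eqref{ent}
for smooth $\eta$. Functions in $BV(\R)$ have finite total variation and need
not be integrable.

The main theorem of \cite{CC} is the following; we have added the rate
\eqref{rate}.

\begin{thm}\label{thm1}
Assume \eqref{H}, and let $u_0\in BV(\R)$. For every $\nu>0$, problem
\eqref{visc}--\eqref{data} has a unique global solution $u^\nu$. As
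$\nu\to0$, the whole family $u^\nu$ converges in $L^1_{loc}$ to an entropy
solution $u$ of \eqref{law}. For all $s,t\ge0$,
\begin{align}
&\|u(t)\|_{L^\infty}\le\|u_0\|_{L^\infty},\label{e1}\\
&TV\{u(t)\}+\int_0^tr(t-\tau)\,TV\{u(\tau)\}\,d\tau\le CL,\label{e2}\\
&\|u(t)-u(s)\|_{L^1}\le C|t-s|,\label{e3}
\end{align}
so that $u$ has bounded variation on each strip. The same bounds hold for
every $u^\nu$, and
\begin{equation}\label{rate}
\int_\R|u^\nu(t,x)-u(t,x)|\sech x\,dx\le CLe^{Ct}\sqrt\nu
\qquad\text{for }0<\nu\le1 .
\end{equation}
The constant $C$ depends only on $f$, $TV\{u_0\}$, and $\|u_0\|_{L^\infty}$.
In particular, it is independent of $r$ and $\nu$.
\end{thm}

We also recover the other two theorems of \cite{CC}, with uniqueness in
$L^\infty$ in place of $BV$. They play no part in the proof of
Theorem \ref{thm1}.

\begin{thm}\label{thm2}
Assume \eqref{H}. For every $u_0\in L^\infty(\R)$, problem \eqref{law} has
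exactly one entropy solution, and it belongs to $C(\R_+;L^1_{loc})$ and
satisfies \eqref{e1}. The solutions $u,v$ with data $u_0,v_0$ satisfy
\begin{equation}\label{stab}
\|u(t)-v(t)\|_{L^1}+\int_0^tr(t-\tau)\|u(\tau)-v(\tau)\|_{L^1}\,d\tau
\le L\|u_0-v_0\|_{L^1}.
\end{equation}
\end{thm}

\begin{thm}\label{thm3}
Let the kernels $k_\de$ be bounded in $L^1(\R_+)$, with nonnegative,
nonincreasing resolvents $r_\de$ such that
$L:=1+\sup_\de\|r_\de\|_{L^1}<\infty$. Then the corresponding entropy
solutions $u^\de$ with data $u_0\in BV(\R)$ satisfy \eqref{e1}--\eqref{e3}
and \eqref{stab} uniformly in $\de$. If
$k_\de\rightharpoonup(\alpha-1)\delta$ weakly as measures as $\de\to0$, where
$\delta$ is the Dirac mass at $t=0$, then $u^\de$ converges in $L^1_{loc}$ to
the entropy solution of $u_t+\alpha f(u)_x=0$ with data $u_0$.
\end{thm}

The proof of Theorem \ref{thm1} in \cite{CC} has several separate parts. The
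bound \eqref{e1} is derived from rescaled $L^p$ estimates as $p\to\infty$, the
derivatives are estimated in $L^1$, and Helly's theorem gives a convergent
subsequence. Convergence of the whole family then depends on the uniqueness
theorem, which uses the fine structure of $BV$ functions \cite{V}. An older
approach to such equations is the theory of Volterra equations with an
accretive nonlinearity; see Crandall--Nohel \cite{CN}, Gripenberg \cite{G},
and, for conservation laws and their local limits,
Cockburn--Gripenberg--Londen \cite{CGL}. It builds on nonlinear semigroups and
on the $L^1$ theory of the local law \cite{K,Cr}. Without memory, solutions
with different viscosities can also be compared by doubling the variables and
optimizing the width of a mollifier. This is the method of Kuznetsov \cite{Ku}
and Cockburn--Gripenberg \cite{CG}; see Cockburn \cite{Co} for a development
of the entropy theory from such parabolic estimates.

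Our proof rests on the observation that
\begin{equation}\label{lift}
U^\nu(t,x,z):=u^\nu(t,x+\sqrt\nu\,z)
\end{equation}
solves an equation in which $\nu$ does not appear:
\begin{equation}\label{U}
U_t+f(U)_x+\cR U=U_{zz}+r(t)U(0).
\end{equation}
Since $U^\nu(0)\to u_0$, convergence as $\nu\to0$ reduces to continuous
dependence on the initial data for \emph{classical} solutions of \eqref{U}.
The linear estimate that proves this also gives \eqref{e1}--\eqref{e3}.

That estimate is a weighted, one-sided form of the classical $L^1$
computation, with the memory term handled as in \cite[\S2.2]{CC}. For $r=0$,
equation \eqref{U} is the partially viscous equation studied by
Escobedo--V\'azquez--Zuazua \cite{EVZ}. The substitution \eqref{lift} is akin
to the square-root comparison of diffusions in \cite{CG}, and to the
probabilistic device of driving two diffusions by one Brownian motion. Our
contribution is to use it to make the convergence a case of the a priori
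estimate; we know of no earlier proof along these lines.

Section 2 contains the complete proof of Theorem \ref{thm1}. Theorems
\ref{thm2} and \ref{thm3} are proved in Sections 3 and 4.

\section{Proof of Theorem \ref{thm1}}

Put $M:=\|u_0\|_{L^\infty}$ and $B:=TV\{u_0\}+2M$. The function that is
mollified in \eqref{data} has total variation at most $B$, so
\begin{equation}\label{init}
|u_0^\nu|\le M,\qquad \|(u_0^\nu)_x\|_{L^1}\le B,\qquad
\nu\|(u_0^\nu)_{xx}\|_{L^1}\le\|\varrho'\|_{L^1}B .
\end{equation}
We cut $f$ off smoothly outside $[-M,M]$ so that it has compact support, and
set $\Lambda:=\|f'\|_{L^\infty}$. The cutoff is removed in
Section \ref{s:bounds}.

\subsection{The Viscous Solutions}\label{s:visc}
This step is the usual Picard iteration. Fix $\nu,T>0$, and let
$S(t):=e^{\nu t\partial_x^2}$ be the heat semigroup. By Duhamel's formula, the
bounded solutions of \eqref{res} on $[0,T]\times\R$ are the fixed points of
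\[
\Phi(u)(t):=S(t)u_0^\nu+\int_0^t\Big(S(t-\tau)\big(r(\tau)u_0^\nu-\cR u(\tau)\big)
-\partial_xS(t-\tau)f(u(\tau))\Big)d\tau .
\]
On $L^\infty(\R)$ we have $\|S(t)\|\le1$ and
$\|\partial_xS(t)\|\le(\pi\nu t)^{-1/2}$. In the norm
$\|u\|_\gamma:=\sup_{t\le T}e^{-\gamma t}\|u(t)\|_{L^\infty}$, the map $\Phi$
therefore has Lipschitz constant at most
$2r(0)/\gamma+\Lambda/\sqrt{\nu\gamma}$, which is less than $\frac12$ for large
$\gamma$. So there is a unique solution on every strip, and hence a unique
global solution $u^\nu$.

For the regularity, consider the iterates $u_n:=\Phi^n(0)$, $n\ge1$. The
difference $\partial_x^mf(u_n)-f'(u_n)\partial_x^mu_n$ involves only derivatives
of order less than $m$. By induction on $m$, the same estimate gives
\[
\|\partial_x^mu_{n+1}\|_\gamma\le C_m+\tfrac12\|\partial_x^mu_n\|_\gamma
\]
with $C_m$ independent of $n$. Thus each sequence $\partial_x^mu_n$ is bounded,
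and it converges uniformly because
$\|w_x\|_{L^\infty}^2\le4\|w\|_{L^\infty}\|w_{xx}\|_{L^\infty}$. So $u^\nu$ and
all its $x$-derivatives are continuous and bounded on strips. By \eqref{res},
the same is true of $u^\nu_t$. It is then true of $u^\nu_{tt}$, since
$\cR u^\nu-r(t)u_0^\nu=r*u^\nu_t$ has time derivative $\cR u^\nu_t$.

In particular, $U^\nu$ is a classical solution of \eqref{U}, because
$U^\nu_{zz}=\nu U^\nu_{xx}$.

\subsection{A Linear Estimate}
For $\kappa>0$, let
\[
\psi_\kappa(x,z):=\frac\kappa\pi\sech(\kappa^2x)\sech(\kappa z).
\]
Then $|\partial_x\psi_\kappa|\le\kappa^2\psi_\kappa$ and
$|\partial_z^2\psi_\kappa|\le\kappa^2\psi_\kappa$. Recall that
$\int_\R\sech z\,dz=\pi$.

\begin{lem}\label{lem}
Let $W,W_t,W_x,W_z,W_{zz},a,a_x$ be continuous and bounded on each set
$[0,T]\times\R^2$. Suppose that $|a|\le\Lambda$, $\theta\in\{0,1\}$, and
\begin{equation}\label{W}
W_t+(aW)_x+\cR W=W_{zz}+\theta\,r(t)W(0).
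\end{equation}
Then $y(t):=\iint W^+(t)\,\psi_\kappa\,dx\,dz$, where $W^+:=\max(W,0)$,
satisfies
\begin{equation}\label{key}
y(t)+(r*y)(t)\le(1+\theta\|r\|_{L^1})\,e^{(\Lambda+1)\kappa^2t}\,y(0).
\end{equation}
The same holds with $|W|$ in place of $W^+$. If, in addition,
$W(t,x,z)=w(t,x+\sqrt\nu\,z)$, then
\begin{equation}\label{key1}
\|w(t)\|_{L^1}+\int_0^tr(t-\tau)\|w(\tau)\|_{L^1}\,d\tau
\le(1+\theta\|r\|_{L^1})\|w(0)\|_{L^1}.
\end{equation}
\end{lem}

\begin{proof}
For $\sigma>0$, take a smooth convex function $\beta$ with $\beta=0$ on
$(-\infty,0]$ and $\beta'=1$ on $[\sigma,\infty)$. Then $0\le\beta'\le1$ and
$s^+-\sigma\le\beta(s)\le s\beta'(s)\le s^+$. Since $r\ge0$, $r'\le0$, and
$\beta'(W(t))W(\tau)\le W^+(\tau)$, we have
\begin{equation}\label{mem}
\beta'(W)\big(\cR W-\theta r(t)W(0)\big)
\ge\cR(W^+)-\theta r(t)W^+(0)-r(0)\sigma .
\end{equation}
Moreover, $\beta'(W)W_{zz}\le\beta(W)_{zz}$ and, with $Q:=a\beta(W)$,
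\[
\beta'(W)(aW)_x=Q_x+a_x\big(W\beta'(W)-\beta(W)\big)=Q_x+O(\sigma)
\]
uniformly on $[0,T]\times\R^2$. Multiplying \eqref{W} by $\beta'(W)$ thus gives
\begin{equation}\label{kato}
\beta(W)_t+Q_x+(r*W^+)_t\le\beta(W)_{zz}+\theta r(t)W^+(0)+O(\sigma),
\qquad |Q|\le\Lambda\beta(W).
\end{equation}
Integrate against $\psi_\kappa$ over $(0,t)\times\R^2$, move the space
derivatives onto $\psi_\kappa$, and let $\sigma\to0$. The result is
\[
y(t)+(r*y)(t)\le(1+\theta\|r\|_{L^1})\,y(0)
+(\Lambda+1)\kappa^2\int_0^ty(\tau)\,d\tau .
\]
As $y\le y+r*y$, Gronwall's inequality yields \eqref{key}. Adding the estimates
for $W$ and $-W$ gives the one for $|W|$.

If $W(t,x,z)=w(t,x+\sqrt\nu\,z)$, then
\[
\iint|W|\,\psi_\kappa\,dx\,dz=\int_\R|w(t,\xi)|
\Big(\frac1\pi\int_\R\sech(\kappa^2\xi-\kappa\sqrt\nu\,\zeta)
\sech\zeta\,d\zeta\Big)d\xi .
\]
The factor in parentheses is at most $1$ and tends to $1$ as $\kappa\to0$. So
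\eqref{key1} follows from Fatou's lemma.
\end{proof}

The lemma applies with $\theta=1$ to the difference $W=U-V$ of any two
solutions of \eqref{U} with the regularity found in Section \ref{s:visc}: take
$a=\int_0^1f'(sU+(1-s)V)\,ds$.

\subsection{$L^\infty$ and $BV$ Estimates}\label{s:bounds}
Constants solve \eqref{U}. For $W=U^\nu-M$ and $W=-M-U^\nu$ we have $y(0)=0$,
so \eqref{key} gives
\[
|u^\nu|\le M .
\]
Hence $u^\nu$ solves \eqref{visc} with the original flux. It is the only
solution, since Section \ref{s:visc} applies to any two solutions on a strip
once $f$ is cut off beyond both of their ranges.

Differentiating \eqref{U} shows that $U^\nu_x$ and $U^\nu_t$ solve \eqref{W}
with $a=f'(U^\nu)$, and with $\theta=1$ and $\theta=0$ respectively. Since
$u^\nu_t(0)=\nu(u_0^\nu)_{xx}-f(u_0^\nu)_x$, we obtain from \eqref{key1} and
\eqref{init} that
\begin{equation}\label{bv}
\begin{aligned}
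&\|u^\nu_x(t)\|_{L^1}+\int_0^tr(t-\tau)\|u^\nu_x(\tau)\|_{L^1}\,d\tau\le BL,\\
&\|u^\nu_t(t)\|_{L^1}\le(\|\varrho'\|_{L^1}+\Lambda)B .
\end{aligned}
\end{equation}
This proves \eqref{e1}--\eqref{e3} for $u^\nu$.

\subsection{Convergence to an Entropy Solution}
Write $\|W\|_\psi:=\iint|W|\psi_1\,dx\,dz$. For a function $w$ of $x$ alone,
$\|w\|_\psi=\int|w|\sech x\,dx$. Let $0<\nu,\mu\le1$. From
$\|w(\cdot+h)-w\|_{L^1}\le|h|\,TV\{w\}$ and
$\frac1\pi\int|z|\sech z\,dz\le2$, we get
\begin{align*}
\|U^\nu(t)-u^\nu(t)\|_\psi&\le2BL\sqrt\nu,\\
\|U^\nu(0)-u_0\|_\psi&\le2B\sqrt\nu+B\nu+4Me^{-1/\nu}\le5B\sqrt\nu .
\end{align*}
The three terms in the second line come from the shift in \eqref{lift} and from
the mollification and truncation in \eqref{data}. Lemma \ref{lem}, applied to
$W=U^\nu-U^\mu$ with $\kappa=1$, gives
\[
\|U^\nu(t)-U^\mu(t)\|_\psi\le Le^{(\Lambda+1)t}\|U^\nu(0)-U^\mu(0)\|_\psi .
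\]
By the triangle inequality,
\[
\|u^\nu(t)-u^\mu(t)\|_\psi\le7BL\,e^{(\Lambda+1)t}(\sqrt\nu+\sqrt\mu).
\]
Thus $u^\nu$ is Cauchy in $C([0,T];L^1(\sech x\,dx))$ for every $T$, and its
limit $u$ satisfies \eqref{rate}. The bounds \eqref{e1}--\eqref{e3} pass to $u$
by Fatou's lemma and the lower semicontinuity of the total variation.

Finally, for smooth convex $\eta$, multiplying \eqref{res} by $\eta'(u^\nu)$
gives
\[
\eta(u^\nu)_t+q(u^\nu)_x+\eta'(u^\nu)\big(\cR u^\nu-r(t)u_0^\nu\big)
\le\nu\big(\eta'(u^\nu)u^\nu_x\big)_x .
\]
Test this with a nonnegative $\varphi\in C_c^1(\R_+\times\R)$. The right-hand
side contributes $O(\nu)$ by \eqref{bv}. On the left, $u^\nu$, $\cR u^\nu$, and
$u_0^\nu$ converge boundedly in $L^1_{loc}$ to $u$, $\cR u$, and $u_0$. In the
limit we obtain \eqref{ent}, and Theorem \ref{thm1} is proved. \qed

\section{Proof of Theorem \ref{thm2}}

For uniqueness, we check that \eqref{kato} remains valid when one of the two
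solutions being compared is only an entropy solution. We use the one-sided
form of Kruzhkov's entropies \cite{K} and integrate over their parameter, as is
done in the kinetic approach \cite{P}.

Let $v$ be an entropy solution with data $v_0\in L^\infty$. Fix $T$, and cut $f$
off beyond the ranges of $v_0$ and of $v$ on $[0,T]\times\R$. Let $U=U^\nu$ be
the solution of \eqref{U} built from $v_0^\nu\in C_c^\infty(\R)$ in Section
\ref{s:visc}. Put $W:=v-U$ and $W(0):=v_0-U(0)$, and take $\beta$ as in the
proof of Lemma \ref{lem}. Given a nonnegative
$\phi\in C_c^\infty([0,T)\times\R^2)$, apply \eqref{ent} for fixed $c$ and $z$
with
\[
\eta_c(v)=(v-c)^+,\qquad q_c(v)=\mathbf 1_{\{v>c\}}\big(f(v)-f(c)\big),\qquad
\varphi=\phi\,\beta''(c-U),
\]
and integrate in $c$ and $z$. We have
\[
\int\eta_c(v)\beta''(c-U)\,dc=\beta(W),\qquad
\int\eta_c'(v)\beta''(c-U)\,dc=\beta'(W),
\]
and $Q:=\int q_c(v)\beta''(c-U)\,dc$ satisfies $|Q|\le\Lambda\beta(W)$. After an
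integration by parts in $c$, the terms in which a derivative falls on
$\beta''(c-U)$ add up to $\phi$ times
\[
-\int_{c<v}\big(U_t+f'(c)U_x\big)\beta''(c-U)\,dc
=-\beta'(W)\big(U_t+f(U)_x\big)+O(\sigma),
\]
because $\beta''$ is supported in $[0,\sigma]$. Since $v$ does not depend on
$z$, we have $W_{zz}=-U_{zz}$. Using \eqref{U}, we arrive at
\begin{multline*}
\iiint\Big(\beta(W)\phi_t+Q\phi_x
+\big[\beta'(W)\big(W_{zz}+r(t)W(0)-\cR W\big)+O(\sigma)\big]\phi\Big)dx\,dz\,dt\\
+\iint\beta(W(0))\,\phi(0,x,z)\,dx\,dz\ge0 .
\end{multline*}
By \eqref{mem} and $\beta'(W)W_{zz}\le\beta(W)_{zz}$, this implies the weak form
of \eqref{kato} with $\theta=1$ and initial value $\beta(W(0))$. Letting $\phi$
approximate $\mathbf 1_{[0,t]}\psi_1$, we obtain \eqref{key} for a.e.\ $t<T$
as before. The same argument applies to $-v$ and $-U$, with the flux
$-f(-\,\cdot)$. Therefore
\begin{equation}\label{ws}
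\|v(t)-U^\nu(t)\|_\psi\le Le^{(\Lambda+1)t}\|v_0-U^\nu(0)\|_\psi
\qquad\text{for a.e. }t<T .
\end{equation}
The right-hand side tends to $0$ with $\nu$, by the continuity of translations
in $L^1_{loc}$. Two entropy solutions with the same data are thus limits of the
same family $U^\nu$, and they coincide.

Next let $u_0,v_0\in BV(\R)$, and apply Lemma \ref{lem} to the difference of
their lifted viscous solutions with the same $\nu$. Since
$\|u_0^\nu-v_0^\nu\|_{L^1}\le\|u_0-v_0\|_{L^1}$, letting $\nu\to0$ in
\eqref{key1} and \eqref{key} gives \eqref{stab} and
\[
\|u(t)-v(t)\|_\psi\le Le^{(\Lambda+1)t}\|u_0-v_0\|_\psi ,
\]
where $\Lambda$ depends only on $f$ and a common bound for $|u_0|$ and $|v_0|$.
For $u_0\in L^\infty$, the last inequality shows that the entropy solutions with
the $BV$ data \eqref{data} are Cauchy in $C([0,T];L^1(\sech x\,dx))$. They are
bounded by $\|u_0\|_{L^\infty}$, so \eqref{ent} and \eqref{e1} pass to the
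limit. So does \eqref{stab}, by Fatou's lemma. \qed

\section{Proof of Theorem \ref{thm3}}

The uniform bounds are contained in Theorems \ref{thm1} and \ref{thm2}. For
$s>0$, the Laplace transforms satisfy
\[
(1+\hat k_\de(s))(1+\hat r_\de(s))=1,\qquad 1\le1+\hat r_\de(s)\le L,\qquad
1+\hat k_\de(s)\to\alpha .
\]
Hence $1/L\le\alpha\le1$ and $\hat r_\de(s)\to\alpha^{-1}-1$. In particular,
$\int_0^\infty(e^{-\tau}-e^{-2\tau})r_\de(\tau)\,d\tau\to0$. Since the $r_\de$
are nonnegative and bounded in $L^1$, it follows that, for every $t>0$,
\begin{equation}\label{conc}
\int_0^t\tau\,r_\de(\tau)\,d\tau\to0,\qquad
\int_0^tr_\de(\tau)\,d\tau\to\alpha^{-1}-1 .
\end{equation}

Let $\eta$ be smooth and convex, and put $h^\de:=\eta(u^\de)-\eta(u_0)$. The
memory term can be written as
\[
(r_\de*u^\de)_t-r_\de(t)u_0=r_\de(t)\big(u^\de(t)-u_0\big)
+\int_0^t|r_\de'(t-\tau)|\big(u^\de(t)-u^\de(\tau)\big)d\tau .
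\]
Because $\eta'(b)(b-c)\ge\eta(b)-\eta(c)$, its product with $\eta'(u^\de)$ is at
least $(r_\de*h^\de)_t$. Thus \eqref{ent} gives
\[
\iint\big((h^\de+r_\de*h^\de)\varphi_t+q(u^\de)\varphi_x\big)\,dx\,dt\ge0 .
\]
By \eqref{e3}, the $h^\de$ are uniformly Lipschitz in $t$ with values in $L^1$,
and $h^\de(0)=0$. So \eqref{conc} implies that
$r_\de*h^\de-(\alpha^{-1}-1)h^\de\to0$ in $L^1$ on strips.

By \eqref{e1}--\eqref{e3} and Helly's theorem, the family $u^\de$ is precompact
in $L^1_{loc}$. Every limit point $u$ as $\de\to0$ satisfies
\[
\iint\big((\eta(u)-\eta(u_0))\varphi_t+\alpha\,q(u)\varphi_x\big)\,dx\,dt\ge0 .
\]
This is \eqref{ent} for the flux $\alpha f$ and the kernel $k=0$. By Theorem
\ref{thm2} there is only one such $u$, so the whole family converges. \qed

\end{document}
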